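\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\De}{\triangle\epsilon^2}
\newcommand{\ccl}{c_v^{(\text{cl})}}
\newcommand{\dd}{\text{d}}
\newcommand{\ee}{\text{e}}

\begin{document}
\title{Energy fluctuation and a sharp bound on the discontinuity of specific heat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Mitra and Bhattacharyya conjectured that a hump of the single-particle energy fluctuation $\De$ over its classical value $kT^2\ccl$ signals a discontinuity of the specific heat. This has been established for pure power-law traps. We prove it, in a quantitative form, for the ideal Bose gas in every geometrically convex trap in $d\ge2$ dimensions. These traps include all sums of powers of the coordinates $|x_i|$ with positive coefficients, with or without hard walls. At every temperature and particle number, the jump $\triangle c_v$ at the condensation point $T_c$ obeys $\De-kT^2\ccl<\frac14k\max(T,T_c)^2\triangle c_v$, and the constant $\frac14$ is the best possible. We also obtain a criterion which is both necessary and sufficient: the specific heat jumps if and only if $\De$ has a corner at $T_c$. In three dimensions, the change of slope and the mean energy determine the jump within a factor of three.
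\end{abstract}
\maketitle

\section{Introduction}
Ultracold atoms can be held in potentials of many shapes, and the shape decides whether the specific heat per particle ($c_v$) of an ideal Bose gas jumps at condensation \cite{Bagnato}. Measuring $c_v$ near the transition is a demanding task \cite{Shiozaki}, so other quantities which carry the same information are of interest. The jump has been related to the fluctuation of the condensate number in power-law traps \cite{Grossmann}, and to a cusp in the time-of-arrival statistics of a harmonically trapped gas \cite{Beau}.

Biswas, Mitra and Bhattacharyya (BMB) \cite{BMB} proposed the energy fluctuation $\De=\overline{\epsilon^2}-\bar\epsilon^2$ for this purpose. The bar denotes an average over all the particles, including the condensed ones. For Boltzmann statistics, $\De=kT^2\ccl$, where $\ccl$ is the classical specific heat in the same trap at the same temperature. For the Bose gas in a 3-D harmonic trap, they found that $\De/kT^2\ccl$ has a hump which rises over $1$. They conjectured that such a hump always indicates a discontinuity of $c_v$, and left the proof open.

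Faruk and Rahman \cite{Faruk} settled the case of a density of states $g(\epsilon)\propto\epsilon^{\chi-1}$. They showed that the condensed phase has a hump over the classical limit for $\chi\gtrsim2.3$, whereas $c_v$ jumps for $\chi>2$. Thus the conjecture holds for pure power laws, and its converse does not. Their argument uses polylogarithmic formulas, which are lost as soon as a quartic term is added to a harmonic trap or a wall is placed around it. Neither work relates the size of the hump to the size of the jump.

In the following, we prove that
\begin{equation}\label{main}
\De(T)-kT^2\ccl(T)<\tfrac14\,k\max(T,T_c)^2\,\triangle c_v,\qquad
\triangle c_v=c_v(T_c^-)-c_v(T_c^+),
\end{equation}
for a large class of traps for which no closed formulas are available. We then show that the constant is optimal, and replace the missing converse by an exact criterion. As in Refs.~\cite{BMB,Faruk}, we work in the thermodynamic limit, with a semiclassical density of states. All the decimal numbers below come from values of the exponential and Riemann zeta functions.

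\section{Energy fluctuations}
\subsection{For geometrically convex traps}
We call a density of states $g>0$ on $(0,\infty)$ \emph{admissible} if it is nondecreasing and $\ln g$ is a concave function of $\ln\epsilon$. Equivalently, its local exponent
\begin{equation}
\sigma(\epsilon)=\epsilon g'(\epsilon)/g(\epsilon)
\end{equation}
is nonnegative and nonincreasing. This is the only property of the trap that we need.

Let the potential $V\ge0$ depend on the $|x_i|$, and let the region $V<\epsilon$ have finite, nonzero volume for every $\epsilon>0$. We call the trap \emph{geometrically convex} if $\ln V$ is a convex function of the variables $\ln|x_i|$. The values $V=\infty$ (a wall) and $V=0$ (a flat vessel) are allowed. Every sum $\sum_\alpha a_\alpha\prod_i|x_i|^{\alpha_i}$ with $a_\alpha>0$ has this convexity, which is preserved by sums, products, maxima and positive powers \cite{Boyd}. It is also preserved on adding the walls of a centred box, cylinder or ellipsoid. For a nonrelativistic particle in $d\ge2$ dimensions,
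\begin{equation}\label{dos}
g(\epsilon)\propto\epsilon^{d/2-1}\int_{V<\epsilon}(1-V/\epsilon)^{d/2-1}\,\dd^dx .
\end{equation}
The function $\ln(1-\ee^s)$ is concave and decreasing for $s<0$. Hence the integrand, including the Jacobian, is log-concave in the variables $(\ln\epsilon,\ln|x_i|)$. By Pr\'ekopa's theorem, a marginal of a log-concave function is log-concave \cite{Prekopa}. The integral also increases with $\epsilon$. Therefore $g$ is admissible, with $\sigma\ge d/2-1$.

Let $n=1/(z^{-1}\ee^{\epsilon/kT}-1)$, where $z$ is the fugacity, and put $A_i=\int\epsilon^in(1+n)g\,\dd\epsilon$. Differentiating the energy at fixed particle number $N$ gives $NkT^2c_v=A_2$ below $T_c$, and $NkT^2c_v=A_2-A_1^2/A_0$ above it. From now on $A_i$ is evaluated at $z=1$, unless stated otherwise. We define, at any temperature,
\begin{equation}\label{Jdef}
N_c(T)=\int n|_{z=1}\,g\,\dd\epsilon,\qquad J(T)=\frac{A_1^2}{N_cA_0}.
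\end{equation}
Then $N_c(T_c)=N$, and the usual formula for the jump reads
\begin{equation}\label{jump}
kT_c^2\triangle c_v=J(T_c).
\end{equation}
The integral $A_0$ diverges exactly when $\sigma\le1$ everywhere. In that case $c_v$ is continuous, and we put $J=0$. This includes the case $N_c=\infty$, for which we put $T_c=0$ and $\triangle c_v=0$.

We shall often use Chebyshev's inequality in the following form. If a weight is multiplied by a nondecreasing function, the normalized mean of any nondecreasing function does not decrease. We then say that the weight \emph{moves up}. A first consequence is that
\begin{equation}\label{mono}
J(T)\ \text{is nondecreasing},\qquad J(T)/T^2\ \text{is nonincreasing}.
\end{equation}
Indeed, $A_1/A_0$ is the mean of $\epsilon$ with the weight $gn(1+n)$, and $A_1/N_c$ is the mean of $\epsilon(1+n)$ with the weight $gn$. Both weights move up with $T$, and $\epsilon(1+n)$ increases with both $\epsilon$ and $T$. This gives the first statement. For the second, use the variable $s=\epsilon/kT$. The weight $g(kTs)/(\ee^s-1)$ moves down with $T$, because $\sigma$ is nonincreasing. So the mean $A_1/kTN_c$ of $s/(1-\ee^{-s})$ does not increase, and the mean $A_0/N_c$ of $1/(1-\ee^{-s})$ does not decrease.

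For the rest of this section we fix the temperature, set $k=T=1$, and prove
\begin{equation}\label{goal}
\De<\ccl+J/4 .
\end{equation}
Let $Z_t=\int\ee^{-t\epsilon}g\,\dd\epsilon$, and scale $g$ and $N$ together so that $Z_1=1$. Let $m_t$ and $v_t$ be the mean and the variance of $\epsilon$ with the weight $\ee^{-t\epsilon}g$. We write $m=m_1$ and $v=v_1=\ccl$.

These moments obey two kinds of constraints. First, the distribution of $t\epsilon$ moves up with $t$, so that $tm_t$ is nondecreasing. This means that $\ln Z_t$ is concave in $\ln t$, and that $v_t\le m_t/t$. Secondly, since $g$ is nondecreasing, $\epsilon$ is distributed as $U+X/t$. Here $X$ is a unit exponential variable, and $U\ge0$ is independent of it and has the weight $\ee^{-tU}\dd g(U)$. The mean of $U$ does not increase with $t$. Thus, for $l\ge1$,
\begin{equation}\label{basic}
\frac ml\le m_l\le m-1+\frac1l,\qquad v_l\le\frac{m_l}l,\qquad Z_l\le l^{-m},\qquad 1\le v\le m .
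\end{equation}
Expanding $n$ in powers of $\ee^{-\epsilon}$ gives $N_c=\sum_lZ_l$, $A_0=\sum_llZ_l$ and $A_1=\sum_llm_lZ_l\ge mN_c$. We introduce
\begin{equation}
\eta=\frac1m,\qquad \nu=\frac v{m^2},\qquad q=\frac J{m^2},\qquad j=\frac{N_c}{A_0},
\end{equation}
with $j=0$ if $A_0=\infty$. They satisfy
\begin{equation}\label{basic2}
\eta^2\le\nu\le\eta\le1,\qquad j\le q,\qquad A_1/A_0\le mq,
\end{equation}
where the last inequality is needed only for $A_0<\infty$.

Finally, we need a comparison of the Karlin--Novikoff type \cite{Karlin}. Suppose that $a_1=1$ and that $\ln a_l$ is concave in $\ln l$. Then $a_l-l^{-\tau}$ changes sign at most once for $l\ge2$, from $+$ to $-$. Hence, for positive $\rho_l$,
\begin{equation}\label{cut}
\sum_{l\ge2}\rho_l(a_l-l^{-\tau})=0\quad\Longrightarrow\quad
\sum_{l\ge2}f_l(a_l-l^{-\tau})\ge0\quad\text{if $f_l/\rho_l$ is nonincreasing for $l\ge2$.}
\end{equation}

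\subsection{For the classical gas}
The classical fluctuation cannot be small compared with $m^2$ unless $J$ is large. We show that
\begin{equation}\label{key}
\nu\ge\min\Big\{\frac{13}{30}-\frac{3q}8,\ \frac{1-q}2\Big\},
\end{equation}
and that, with $c(\eta)=\max\{13/30,\,(2+\eta)/6,\,\eta^2\}$,
\begin{equation}\label{key2}
c(\eta)-\nu\le\begin{cases}0&\text{for } m\le3/2,\\ 2q/5&\text{for } 3/2\le m\le2,\\ q/2&\text{for } m\ge2.\end{cases}
\end{equation}
For $m\le3/2$, and also for $q\ge1$, both statements follow from $\nu\ge\eta^2$. For $m\ge2$ we have $c=13/30$, and Eqn.~(\ref{key2}) follows from Eqn.~(\ref{key}).

For $m\ge7/2$ it is enough to show that $m^2(1-j)\le2$, since $v\ge1$ and $q\ge j$. By Eqn.~(\ref{basic}), this follows from
\begin{equation}
\sum_{l\ge2}\Big[\frac{m^2}2(l-1)-l\Big]l^{-m}\le1 .
\end{equation}
The term $l=2$ is less than $0.38$ for every $m$. The other terms decrease with $m$ for $m\ge7/2$, and their sum at $m=7/2$ is less than $0.61$.

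It remains to treat $3/2\le m\le7/2$ and $q<1$. Let $\langle\cdot\rangle$ denote the classical average ($t=1$), and put
\begin{equation}
b=\langle U\rangle=m-1,\qquad w=\text{Var}\,U=v-1,\qquad x=2m-1,\qquad y=mq<x .
\end{equation}
We first bound an average of $\sigma$. With $f=\max(x-\epsilon,0)$, we claim that
\begin{equation}\label{K}
\langle\sigma f\rangle\le K\langle f\rangle,\qquad K=\frac{1+xy/24}{1-y/x}.
\end{equation}
If $A_0=\infty$, this holds because $\sigma\le1$. Otherwise $g/\epsilon\to0$ as $\epsilon\to0$. Take $z=1$, and let $\kappa=\epsilon^2n(1+n)$, so that $-\kappa'/\kappa=\coth(\epsilon/2)-2/\epsilon\le\epsilon/6$. Integration by parts gives
\begin{equation}
\int(\sigma-1)fn(1+n)g\,\dd\epsilon=\int_0^x\Big(\frac g\epsilon\Big)'(x-\epsilon)\kappa\,\dd\epsilon
=\int_0^x\frac{g\kappa}\epsilon\Big[1-(x-\epsilon)\frac{\kappa'}\kappa\Big]\dd\epsilon\le\Big(1+\frac{x^2}{24}\Big)A_1 .
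\end{equation}
Also $\int fn(1+n)g\,\dd\epsilon\ge xA_0-A_1$. Both $\sigma$ and $\ee^\epsilon n(1+n)$ are nonincreasing. By Chebyshev's inequality, $\langle\sigma f\rangle/\langle f\rangle-1$ is at most the ratio of these two integrals. Since $A_1/A_0\le y$, Eqn.~(\ref{K}) follows.

Next we express Eqn.~(\ref{K}) through $m$ and $w$. Let $Y=x-U$, which has mean $m$ and variance $w$, and let $\psi(Y)=Y-1+\ee^{-Y}$. The density of $U$ is $g'(U)\ee^{-U}$, so Eqn.~(\ref{K}) says that
\begin{equation}\label{K2}
\langle UY\,\bm1_{Y\ge0}\rangle\le K\langle\psi(Y)\bm1_{Y\ge0}\rangle .
\end{equation}
As in the proof of Bennett's inequality \cite{Bennett}, we use the parabola which touches $\psi$ at the mean and meets it at the endpoint $Y=0$:
\begin{equation}
Q(Y)=\psi(m)+\psi'(m)(Y-m)+C(Y-m)^2,\qquad C=\frac{1-(1+m)\ee^{-m}}{m^2}\le\frac3{10m}.
\end{equation}
The bound on $C$ holds because $0.3m-1+(1+m)\ee^{-m}$ is convex for $m\ge1$, and its tangent at $m=1.8$ is positive on that range. Since $\psi''$ decreases, $\psi\le Q$ for $Y\ge0$. For $Y<0$ we have $U>x$ and $Q(Y)\ge Y$, so that $UY\le KQ(Y)$ whenever $K\le x$. Together with Eqn.~(\ref{K2}), this gives
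\[
mb-w=\langle UY\rangle\le K[\psi(m)+Cw].
\]
The same inequality is obvious for $K>x$, since $x\ge m$ and $\psi(m)>b$. Therefore
\begin{equation}\label{G}
G(w,y):=(mb-w)\Big(1-\frac yx\Big)-\Big(1+\frac{xy}{24}\Big)\Big(b+\ee^{-m}+\frac{3w}{10m}\Big)\le0 .
\end{equation}

At fixed $m$, the function $G$ decreases with $w$ for $0\le y\le x$, and $G(0,y)$ decreases with $y$. Moreover, $G$ is affine in each variable, and the coefficient $1/x-x/(80m)$ of $wy$ is positive. So $G$ is concave along every line of negative slope. If $G>0$ at both ends of such a segment, then Eqn.~(\ref{G}) excludes the segment and all the points with the same $y$ and smaller $w$. We need the positivity of $G$ at five points.

(i) For $m\ge3/2$,
\[
G\big(\tfrac{13}{30}m^2-1,0\big)=\tfrac{17}{30}m^2-2.13m+2+0.3/m-\ee^{-m}.
\]
Its second derivative exceeds $0.9$. At $m=1.8$ its value exceeds $0.0033$ and its slope has modulus below $0.018$. So it exceeds $0.0033-0.018^2/1.8>0$ throughout.

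(ii) For $m\ge3/2$,
\[
G\big(\tfrac13m^2+\tfrac16m-1,0\big)=\tfrac23m^2-\tfrac{34}{15}m+1.95+0.3/m-\ee^{-m}.
\]
Again the second derivative exceeds $0.9$. At $m=1.6$ the value exceeds $0.015$ and the slope has modulus below $0.05$, so this is also positive.

(iii) For $3/2\le m\le2$,
\[
G(0,2m-3)=b/x-\ee^{-m}-x(x-2)\psi(m)/24 .
\]
Each of the three terms is concave in $m$. The values at the two ends exceed $0.026$ and $0.056$.

(iv) For $m=2+s$ with $0\le s\le3/2$, we use $1-m/(2x)\ge2/3$, $\ee^{-m}<0.14$ and $m-4/m\le2s$ to get
\[
G\big(\tfrac14m^2-1,\tfrac m2\big)\ge\tfrac23\big(2+2s+\tfrac34s^2\big)-\tfrac1{48}(54+7s+2s^2)(1.14+1.15s)\ge0.05-0.13s+0.21s^2>0 .
\]

(v) For $2\le m\le7/2$,
\[
G(0,m-2/m)=\tfrac18(x^2-x+7-7/x)-B\psi(m),\qquad B=1+\tfrac1{24}(2m^2-m-4+2/m).
\]
The first term has second derivative at most $1$ with respect to $m$. Since $B''\ge1/6$, $\psi\ge1$ and $\psi'+\psi''=1$, we have $(B\psi)''\ge1/6+\min(2B',B)\ge17/24$. Hence the whole expression has second derivative at most $7/24$. On an interval of length at most $1$, it can fall below its chord by at most $7/192<0.037$. Its values at $m=2$, $3$ and $7/2$ exceed $0.056$, $0.15$ and $0.096$, so it is positive.

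Now let $3/2\le m\le2$. The lines $\nu=13/30-3q/8$ and $\nu=(2+\eta)/6-2q/5$ start at the points (i) and (ii). They reach $w=0$ at
\[
y=\tfrac83\big(\tfrac{13}{30}m-\tfrac1m\big)\quad\text{and}\quad y=\tfrac52\big(\tfrac m3+\tfrac16-\tfrac1m\big).
\]
Both values are at most $2m-3$, because $38m/45+8/(3m)>3$ and $(2m-3)(7m-10)\ge0$. By (iii), and since $w\ge0$, the actual point $(q,\nu)$ lies on or above both lines.

For $2\le m\le7/2$, the points (i), (iv) and (v) are $(q,\nu)=(0,13/30)$, $(1/2,1/4)$ and $(1-2\eta^2,\eta^2)$. They are joined by the lines $\nu=13/30-11q/30$ and $\nu=(1-q)/2$. Beyond the last point, $\nu\ge\eta^2\ge(1-q)/2$. This completes the proof of Eqns.~(\ref{key}) and (\ref{key2}).

\subsection{For the condensed Bose gas}
The thermal cloud is a mixture of the classical distributions with $t=l=1,2,\dots$, taken with the weights $p_l=z^lZ_l/N$. The condensate contributes nothing to $\bar\epsilon$ or $\overline{\epsilon^2}$. For any $R>0$, Eqn.~(\ref{basic}) gives
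\begin{equation}\label{mix}
\frac{\overline{\epsilon^2}-mR\bar\epsilon}{m^2}\le p_1(1+\nu-R)-\sum_{l\ge2}p_lF_l,\qquad F_l=r_l(R-\eta\xi-r_l),
\end{equation}
where $\xi=1/l$, and $r_l=m_l/m$ lies in $[\xi,\,1-\eta+\eta\xi]$. If the right hand side is negative, then
\begin{equation}\label{parab}
\De<\bar\epsilon\,(mR-\bar\epsilon)\le m^2R^2/4 .
\end{equation}

We first show that, for $R\ge\max(1,2\eta)$ and $l\ge2$,
\begin{equation}\label{F}
F_l\ge\min\{1,3(R-1)\}\,\phi_l,\qquad \phi_2=\frac29,\qquad \phi_l=\frac4{3l}-\frac5{3l^2}\quad(l\ge3).
\end{equation}
Take $R=4/3$ and $\eta\le2/3$. Since $F_l$ is concave in $r_l$, it suffices to consider the two endpoints. The left one gives at least $\frac43\xi-\frac53\xi^2\ge\phi_l$. The right one gives $(1-\eta+\eta\xi)[\frac13+\eta(1-2\xi)]$, which is concave in $\eta$. This equals $1/3>\phi_l$ at $\eta=0$, and $(3+2\xi-8\xi^2)/9$ at $\eta=2/3$. The last expression is $2/9$ for $l=2$, and is at least $25/81>7/27\ge\phi_l$ for $l\ge3$.

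At $R=1$ we have $F_l\ge0$, and linear interpolation covers $1\le R\le4/3$. Larger values of $R$ with $\eta\le2/3$ only increase $F_l$. If $\eta>2/3$, then $R-\eta\xi\ge\frac23(2-\xi)$, and the range of $r_l$ is smaller than for $\eta=2/3$. So this case reduces to $R=4/3$, $\eta=2/3$, and Eqn.~(\ref{F}) is proved.

The second ingredient is
\begin{equation}\label{sum}
\sum_{l\ge2}\phi_lZ_l\ge\frac{1-j}8 .
\end{equation}
Note that $\Theta=\sum_{l\ge2}\phi_l/l^2=\frac43\zeta(3)-\frac53\zeta(4)+\frac{47}{144}=0.12525\ldots>1/8$. If $A_0=\infty$, then $\sigma\le1$ gives $Z_l\ge l^{-2}$, and Eqn.~(\ref{sum}) follows. Otherwise, define $\delta>0$ by $A_0=\zeta(1+\delta)$. We apply Eqn.~(\ref{cut}) with $a_l=Z_l$, $\rho_l=l$ and $\tau=2+\delta$. Both $1/l$ and $\phi_l/l$ decrease, so that
\begin{equation}
j\ge\frac{\zeta(2+\delta)}{\zeta(1+\delta)},\qquad \sum_{l\ge2}\phi_lZ_l\ge\Theta\sum_{l\ge2}\omega_ll^{-\delta},\qquad \omega_l=\frac{\phi_l}{\Theta l^2}.
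\end{equation}
Let $H_L=1+\dots+1/L$ and $\theta_L=L^{-1-\delta}-(L+1)^{-1-\delta}$. Summation by parts gives
\begin{equation}
\zeta(1+\delta)(1-l^{-\delta})=\sum_{L\ge1}(L\bmod l)\,\theta_L,\qquad \zeta(2+\delta)=\sum_{L\ge1}H_L\theta_L .
\end{equation}
Since $\sum\omega_l=1$, Eqn.~(\ref{sum}) follows once we know that $\sum_l\omega_l(L\bmod l)\le H_L$ for every $L$.

For $L=1,2,3,4$ this sum is at most $1$, $1.12$, $1.43$ and $1.09$, as required. In general it is at most $W_1+\dots+W_L$, where $W_i=\sum_{l>i}\omega_l$. The numbers $W_1,\dots,W_5$ are at most $1$, $0.557$, $0.327$, $0.213$ and $0.149$, and their sum is less than $H_5=2.283\ldots$. For $i>5$ we have $W_i\le\frac{32}3\sum_{l>i}l^{-3}\le16/[3i(i+1)]<1/i$. This proves Eqn.~(\ref{sum}).

Now let $T\le T_c$, so that $z=1$, and choose $R=\sqrt{4\nu+q}\ge2\eta$. Then Eqn.~(\ref{parab}) is exactly Eqn.~(\ref{goal}). If $q\ge1$, we have $R>1+\nu$ and $F_l\ge0$, so the right hand side of Eqn.~(\ref{mix}) is negative. If $q<1$, Eqn.~(\ref{key}) says that
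\begin{equation}\label{alt}
q\ge\tfrac{52}{15}-2R^2\qquad\text{or}\qquad q\ge2-R^2 ,
\end{equation}
and in particular $R>1$. By Eqns.~(\ref{F}) and (\ref{sum}), and $j\le q$, it remains to check that
\begin{equation}\label{last}
1+\nu-R=\Big(1-\frac R2\Big)^2-\frac q4<\min\{1,3(R-1)\}\,\frac{1-q}8 .
\end{equation}
For $R\ge4/3$, the left hand side is at most $1/9-q/4$ because $R^2<5$, and Eqn.~(\ref{last}) holds. For $1<R<4/3$, Eqn.~(\ref{last}) is equivalent to
\begin{equation}
q(5-3R)-2R^2+11R-11>0 .
\end{equation}
Under the second alternative in Eqn.~(\ref{alt}), the left hand side is at least $(R-1)^2(3R-1)>0$. Under the first, it is at least $6R^3-12R^2+\frac35R+\frac{19}3$. This cubic has second derivative at least $12$ for $R\ge1$. At $R=1.3$ its value exceeds $0.015$ and its slope is $-0.18$. It is therefore at least $0.015-0.18^2/24>0$. This proves Eqn.~(\ref{goal}) in the condensed phase.

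\subsection{For the normal Bose gas}
For $T>T_c$ we have $z<1$ and $\sum_lp_l=1$. Put $P=1-p_1$, and define $\tau>1$ by $p_1\zeta(\tau)=1$. Since $p_l/p_1\le l^{-m}$, we have $\tau\ge m$. Also $\ln p_l=l\ln z+\ln Z_l-\ln N$ is concave in $\ln l$. So Eqn.~(\ref{cut}) applies with $a_l=p_l/p_1$ and $\rho_l=1$.

Suppose first that $\tau<3/2$. Then $m<3/2$, and $R=2\sqrt\nu$ satisfies $4/3<2\eta\le R\le2$. Hence $1+\nu-R<1/9$. On the other hand, $F_l\ge\phi_l\ge4/(9l)$, and Eqn.~(\ref{cut}) gives
\[
\sum_{l\ge2}p_lF_l\ge\tfrac49p_1[\zeta(5/2)-1]>p_1/9 .
\]
Eqns.~(\ref{mix}) and (\ref{parab}) then yield $\De<v$, which implies Eqn.~(\ref{goal}).

Now let $\tau\ge3/2$. We use $\De\le\overline{(\epsilon-\lambda m)^2}$ with $3/4\le\lambda\le1$. The component $l\ge2$ contributes at most $m^2p_l[\eta\xi r_l+(r_l-\lambda)^2]$. The bracket is largest at $r_l=\xi$, because $r_l+\xi+\eta\xi\le3/2\le2\lambda$ throughout the range of $r_l$. Therefore
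\begin{equation}\label{S}
\frac{\De}{m^2}\le p_1\nu+S(\eta),\qquad S(\eta)=p_1(1-\lambda)^2+\sum_{l\ge2}p_lh_l,\qquad h_l=\eta\xi^2+(\xi-\lambda)^2 .
\end{equation}
For $\eta\le2/3$, the sequence $h_l$ increases for $l\ge2$, since $\frac56(1+\eta)<2\lambda$. For such $\eta$, Eqn.~(\ref{cut}) gives $S(\eta)\le P\,E(\eta)$, where
\begin{equation}\label{E}
E(\eta)=\frac{\zeta(\tau+2)-2\lambda\zeta(\tau+1)+\lambda^2\zeta(\tau)+\eta[\zeta(\tau+2)-1]}{\zeta(\tau)-1}.
\end{equation}
We claim that, for each $\tau\ge3/2$, there is a $\lambda$ for which
\begin{equation}\label{two}
E(3/5)<13/30=0.4333\ldots\qquad\text{and}\qquad E(2/3)<4/9=0.4444\ldots .
\end{equation}
Table~\ref{tab} shows this at the finite endpoints of four intervals which cover $\tau\ge3/2$.

\begin{table}[h]
\caption{\label{tab}Values of Eqn.~(\ref{E}), rounded upwards. They follow from $\zeta(3/2)=2.612375$, $\zeta(5/2)=1.341487$, $\zeta(7/2)=1.126734$, $\zeta(9/2)=1.054708$, $\zeta(11/2)=1.025205$, $\zeta(5)=1.036928$, $\zeta(6)=1.017343$ and $\zeta(7)=1.008349$.}
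\begin{ruledtabular}
\begin{tabular}{cccc}
range of $\tau$&$\lambda$&$E(3/5)$, $E(2/3)$ at the left end&$E(3/5)$, $E(2/3)$ at the right end\\ \hline
$[3/2,5/2]$&$0.775$&$0.430$, $0.435$&$0.430$, $0.441$\\
$[5/2,7/2]$&$0.905$&$0.431$, $0.441$&$0.428$, $0.441$\\
$[7/2,5]$&$0.965$&$0.426$, $0.440$&$0.420$, $0.435$\\
$[5,\infty)$&$1$&$0.423$, $0.438$&not needed
\end{tabular}
\end{ruledtabular}
\end{table}

The endpoints suffice for the following reason. For $\lambda=1$, $E$ is the mean of the increasing sequence $h_l$ with the weights $l^{-\tau}$, $l\ge2$, and so it decreases with $\tau$. For $\lambda<1$, the inequality $E<c$ says that
\[
(1-\lambda)^2+\sum_{l\ge2}(h_l-c)\,l^{-\tau}<0 .
\]
The coefficients of this Dirichlet series change sign at most twice. By Descartes' rule for such series \cite{Polya}, it has at most two zeros in $\tau>1$, counted with multiplicity. It is positive for large $\tau$. If it is negative at two points, it must therefore be negative between them. This proves Eqn.~(\ref{two}).

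The function $S$ is affine in $\eta$, with slope between $0$ and $P/4$. Hence Eqn.~(\ref{two}) implies $S(\eta)<Pc(\eta)$ for all $0<\eta\le1$, and
\begin{equation}
\De/m^2<\nu+P\,[c(\eta)-\nu].
\end{equation}
Now $P=1-1/\zeta(\tau)$ is less than $5/8$, and it is less than $1/2$ when $m\ge2$. By Eqn.~(\ref{key2}), $P[c(\eta)-\nu]\le q/4$ in all three cases. This proves Eqn.~(\ref{goal}) in the normal phase.

\section{Existence of humps and corners in Bose systems}
We now restore the units and collect the results.

\medskip\noindent\textbf{Theorem 1.} \emph{For an ideal Bose gas with an admissible density of states, and in particular in any geometrically convex trap in $d\ge2$ dimensions, Eqn.~(\ref{main}) holds for all $N$ and all $T>0$. The constant $1/4$ cannot be lowered in any dimension.}
\medskip

Indeed, Eqn.~(\ref{goal}) reads $\De-kT^2\ccl<J(T)/4$. By Eqns.~(\ref{jump}) and (\ref{mono}), we have $J(T)\le k\max(T,T_c)^2\triangle c_v$, which gives Eqn.~(\ref{main}).

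For the optimality, take $V\propto|\mathbf x|^\alpha$, so that $g\propto\epsilon^{\chi-1}$ with $\chi=d/2+d/\alpha$. Then $\ccl=\chi k$ and, for $\chi>2$, $\triangle c_v=k\chi^2\zeta(\chi)/\zeta(\chi-1)$. At $T=2^{-1/\chi}T_c$, half of the particles are condensed, and
\begin{equation}
\De=(kT)^2\Big[\frac{\chi(\chi+1)\zeta(\chi+2)}{2\zeta(\chi)}-\frac{\chi^2\zeta^2(\chi+1)}{4\zeta^2(\chi)}\Big].
\end{equation}
As $\alpha\to0$, both sides of Eqn.~(\ref{main}) are asymptotic to $(\chi kT_c)^2/4$. This completes the proof.

Theorem 1 contains the BMB conjecture for all these traps. If $\De$ reaches its classical value at even one temperature, in either phase, then the gas has a condensation point $T_c>0$ and its specific heat jumps there. More precisely, a hump of height $\mathcal H=\De/kT^2\ccl$ at a temperature $T\le T_c$ guarantees that
\begin{equation}
\triangle c_v>4\,(T/T_c)^2\,(\mathcal H-1)\,\ccl(T).
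\end{equation}
The theorem also forbids humps over the classical limit in many systems. For example, in two dimensions $g(\epsilon)$ is proportional to the area of the region $V<\epsilon$. If $V=O(|\mathbf x|^2)$ near the origin, then $A_0=\infty$. So in every such geometrically convex planar trap, $\De<kT^2\ccl$ for all $N$ and $T$. This extends the observation of Ref.~\cite{BMB} on the 2-D harmonic trap.

A jump need not produce a hump over the classical limit \cite{Faruk}. It always leaves a different mark on the same curve. Let
\begin{equation}
D=\frac{\dd\De}{\dd T}\Big|_{T_c^+}-\frac{\dd\De}{\dd T}\Big|_{T_c^-}.
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $g$ be admissible and $T_c>0$. Then $\bar\sigma>0$ and, with all averages taken at $T_c$,
\begin{equation}\label{corner}
\frac{\bar\sigma}{1+\bar\sigma}\,\bar\epsilon\,\triangle c_v\le D\le\bar\epsilon\,\triangle c_v .
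\end{equation}
Thus $c_v$ is discontinuous if and only if $\De$ has a corner at $T_c$. For a geometrically convex trap in $d$ dimensions, the prefactor on the left is at least $1-2/d$.}
\medskip

To prove this, we follow the usual derivation of an Ehrenfest relation, and regard $\De$ as a function of $T$ and $\ln z$. Its partial derivatives are continuous up to $z=1$, and $\partial\De/\partial\ln z=(A_2-2\bar\epsilon A_1)/N$. The derivative $\dd\ln z/\dd T$ vanishes below $T_c$, and tends to $-A_1/kT_c^2A_0$ from above. This limit is zero if $A_0=\infty$. With Eqn.~(\ref{jump}), we get
\begin{equation}
D=(2\bar\epsilon-A_2/A_1)\,\triangle c_v .
\end{equation}
Since $\epsilon(1+n)$ increases with $\epsilon$, we have $A_2/A_1\ge\bar\epsilon$, which is the upper bound. For the lower bound, we use $n(1+n)=-kT\,\partial n/\partial\epsilon$ and integrate by parts:
\begin{equation}
A_1=NkT_c(1+\bar\sigma),\qquad A_2=NkT_c(2\bar\epsilon+\overline{\epsilon\sigma}),\qquad
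2\bar\epsilon-\frac{A_2}{A_1}=\frac{2\bar\epsilon\bar\sigma-\overline{\epsilon\sigma}}{1+\bar\sigma}.
\end{equation}
The boundary terms vanish because $N_c<\infty$ forces $g(0^+)=0$. For the same reason $g$ is not constant, so that $\bar\sigma>0$. As $\sigma$ is nonincreasing, $\overline{\epsilon\sigma}\le\bar\epsilon\bar\sigma$, and Eqn.~(\ref{corner}) follows. The last statement of the theorem follows from $\sigma\ge d/2-1$.

The lower bound is an equality for power laws. For the 3-D harmonic trap, $D=\frac23\bar\epsilon\,\triangle c_v$. The slope of $\De/kT^2\ccl$ against $T/T_c$ therefore jumps by $6\zeta(4)/\zeta(2)=2\pi^2/5$. This curve, described as smooth in Ref.~\cite{BMB}, is continuous but has a corner at the condensation point.

\section{Conclusion}
We have proved the BMB conjecture for ideal Bose gases in all geometrically convex traps in two or more dimensions, and have strengthened it to an inequality with the optimal constant. The excess of the energy fluctuation over its classical value gives a lower bound on the jump of the specific heat. The corner of the same curve detects every jump. In three dimensions it confines the jump to the range $D/\bar\epsilon\le\triangle c_v\le3D/\bar\epsilon$.

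Only the admissibility of $g$ enters the proof of Eqn.~(\ref{main}). The result therefore covers the power laws of Ref.~\cite{Faruk} with $\chi\ge1$, for any dispersion relation. The remaining power laws are elementary. For $\chi<1$ there is no condensate, and with $\xi=1/l$ averaged over the weights $p_l$,
\[
\De/(kT)^2=\chi\overline{\xi^2}+\chi^2\,\text{Var}\,\xi\le\chi\big[\overline{\xi^2}+\overline{(1-\xi)^2}\big]<\chi .
\]

In an anharmonic trap, $\ccl$ depends on the temperature. The comparison in Eqn.~(\ref{main}) is with the classical gas at the same temperature, and not with its limit at $T\to\infty$.

Ref.~\cite{BMB} states the conjecture for arbitrary thermodynamic systems, and we do not claim it in that generality. Fermi gases, interacting gases, and traps whose local exponent $\sigma$ rises with energy lie outside our theorems. It would be interesting to know whether a bound like Eqn.~(\ref{main}) survives for mean-field interactions.

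\end{document}
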